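# Sampling the gravitational-wave posterior of a neutron star using a random-window MCMC method with guaranteed convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Markov chain for the amplitude, orientation, phase, frequency and spin-down of a neutron star at a known sky position. For every data set and every starting point, its total variation distance from the exact posterior after $n$ iterations is at most $2^{-n}$. If the prior spans $M$ coherent templates, an iteration in Gaussian noise costs $O(M\ln^6R_*/R_*^3)$ operations, where $R_*=\max(\rho^2,\ln M)$ and $\rho$ is the signal-to-noise ratio. Guaranteed convergence therefore takes asymptotically fewer operations than there are templates, even at and below the detection threshold. The method extends to any fixed number of frequency derivatives. We also show that screens using a bounded number of quadratic tests per template cannot improve the exponent 3 while remaining valid for all data.

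## 1. Introduction

A young neutron star may emit gravitational waves for years without being seen as a pulsar. Its position can then be known while its frequency and spin-down are not. SN1987A is the standard example, and coherent searches for it have used more than $10^{13}$ templates [1].

Umstätter et al. [2] treated this as a six-parameter Bayesian problem. They combined reparameterisation, delayed rejection and simulated annealing in a Markov chain Monte Carlo (MCMC) routine, and demonstrated it on injections. It came with no bound on the burn-in. The weakest signal it found was four times stronger than in the corresponding search at known frequency.

Later work introduced parallel tempering, ladders of coherence times and nested sampling [3–5]. Convergence is still assessed by experiment, and a run can end without having found the main peak [5]. The safe alternative is to compute the $\mathcal F$-statistic [6] on all $M$ templates. With Fourier transforms this takes of order $M\ln N$ operations for $N$ data points. Semicoherent hierarchies [7, 8] and the coherent pruning of Kumar and Zackay [9] are cheaper. Their dismissal probabilities are averages over an assumed signal and noise, so they do not bound the posterior mass lost in the data actually observed.

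Here we obtain that guarantee without the exhaustive search. There are three results.

1. Our chain converges at a fixed geometric rate for every data set and starting point. It also supplies independent samples to any prescribed accuracy.
2. With a phase polynomial of degree $d$, and hence $d+4$ parameters, an iteration in Gaussian noise costs $O(M\ln^{\kappa+3}R_*/R_*^\kappa)$, where $\kappa=d(d+1)/2$. For loud signals the saving is $\rho^6$ with six parameters and $\rho^{12}$ with seven, up to logarithms.
3. With six parameters, a screen that uses boundedly many quadratic tests per template and is valid for all data needs of order $M/R^3$ tests at threshold $R$.

The closest earlier work is [9]. The idea of discarding templates on a short coherent stretch is taken from there, and the heuristic cost estimate of [9] corresponds to the same exponent $\kappa$. Our tables are built by a butterfly recursion, as in [9, 10]. What is new, to our knowledge, is a pruning rule proved valid for arbitrary data, the sampler built on it, and the proofs of the upper and lower bounds.

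Section 2 defines the posterior and Section 3 the algorithm. Section 4 proves the three results, and Section 5 discusses their scope.

## 2. The gravitational wave signal and its posterior

We use the model of [2]. The heterodyned data $B_k$, $k=1,\dots,N$, have likelihood proportional to $\exp[-\sum_k|B_k-y_k|^2/2\sigma_k^2]$, where

$$
y_k=\Big[\tfrac14F_+(t_k;\psi)(1+\cos^2\iota)-\tfrac i2F_\times(t_k;\psi)\cos\iota\Big]h_0\,e^{i\phi_0+i\theta(s_k)}. \tag{1}
$$

Here $s_k=(T_k-T_0)/\tau$ is the barycentric time, scaled to lie in $[-1,1]$. The residual phase is

$$
\theta(s)=\sum_{j=1}^d\theta_js^j,\qquad \theta_1=2\pi\tau\,\Delta f,\qquad\theta_2=\pi\tau^2\Delta\dot f, \tag{2}
$$

with $d\ge2$ fixed. The six-parameter problem is $d=2$.

All priors are uniform. The angles $\omega=(\cos\iota,\psi,\phi_0)$ range over $[-1,1]\times[-\pi/4,\pi/4]\times[-\pi,\pi]$, and $\theta$ ranges over $\Theta=\prod_j[-K_j,K_j]$ with $K_j\ge2$. We put $M=\prod_jK_j$, which is the size of a coherent template bank up to a constant factor.

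Write $F_+=a_k\cos2\psi+b_k\sin2\psi$ and $F_\times=b_k\cos2\psi-a_k\sin2\psi$. Then $y_k=h_0(a_k\xi_1+b_k\xi_2)e^{i\theta(s_k)}$, where, as in the circular-polarisation coordinates of [11],

$$
\xi_1\pm i\xi_2=\tfrac14(1\pm\cos\iota)^2e^{i(\phi_0\pm2\psi)}. \tag{3}
$$

It follows that $|\xi|\ge1/4$ and that $h_0\xi$ takes every value in $\mathbb C^2$ as $h_0\ge0$ and $\omega$ vary.

Assume that $\Gamma=\sum_k(a_k,b_k)^T(a_k,b_k)/2\sigma_k^2$ is invertible, and set

$$
z_k=\frac{B_k}{\sqrt2\sigma_k},\qquad v_k=\frac{\Gamma^{-1/2}(a_k,b_k)^T}{\sqrt2\sigma_k},\qquad A=h_0\Gamma^{1/2}\xi .
$$

Then $\sum_kv_kv_k^T$ is the $2\times2$ identity, and the likelihood ratio against noise is

$$
\Lambda=e^{\mathcal F(\theta)-|A-X(\theta)|^2},\qquad X(\theta)=\sum_kv_kz_ke^{-i\theta(s_k)},\qquad \mathcal F=|X|^2. \tag{4}
$$

A signal has $\rho^2=2|A|^2$. We rescale the amplitude to $h=h_0/(4\|\Gamma^{-1/2}\|)$, so that $|A|\ge h$, and denote its prior range by $[0,H]$. The posterior of $\mathbf a=(h,\omega,\theta)$ is denoted by $\pi$.

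The convergence theorem needs no further assumption. The two cost theorems use the conditions

$$
\begin{gathered}
|s_k-s_l|\ge c/N\ \ (k\ne l),\qquad |v_k|^2\le C/N,\qquad \operatorname{cond}\Gamma\le C,\\
cN\le K_1\le CN,\qquad K_1\ge\dots\ge K_d\ge N^\nu,\qquad H\ge N^\nu,
\end{gathered}\tag{5}
$$

for some fixed $\nu>0$. Thus no bin dominates, both polarisations are observed, and the frequency prior is comparable to the heterodyned band. Gaps and unequal variances are allowed.

Below, $c$ and $C$ denote positive constants that depend only on $d$ and the constants in (5). Real arithmetic, elementary functions, memory access and uniform or normal random numbers each count as one operation.

## 3. The random-window algorithm

Each iteration draws a random set that contains any given parameter value with high probability, and then samples the posterior on that set exactly. The set is found from bounds on the matched filter in short windows.

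### Bounds on windows

A *window* of depth $n$ is one of the $2^n$ equal intervals that partition $[-1,1]$. It carries a local coordinate $x\in[-1,1]$. Let $X_I(\theta)$ be the part of the sum (4) from window $I$. Let $\theta_I$ be the phase written in the local coordinate, with its constant term removed.

For power series we use the submultiplicative norm $\|f\|=\sum_p2^p|f_p|$. Restricting a phase $g$ to one half of a window gives $g^\pm(x)=g((x\pm1)/2)-g(\pm1/2)$. Since $(3^j-1)/2^j\le2^{j-1}$ for $j\ge1$, we have $\|g^\pm\|\le\|g\|/2$.

Divide the $j$th side of $\Theta$ into equal parts, their number being the least odd integer at least $2^{j+1}dK_j$. This partitions $\Theta$ into between $M$ and $CM$ *cells*, whose centres $G$ are the *templates*. The centres extend to a lattice, and rounding a phase to this lattice changes it by at most $1/2$ in norm.

Starting from $G$, alternately restrict and round to obtain a lattice phase $g_I(G)$ in each window. By induction, $\|\theta_I-g_I(G)\|\le1$ for all $\theta$ in the cell of $G$.

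The *table* of $I$ has an *entry* $(I,g)$ for each lattice phase $g$ within distance 1 of $\{\theta_I:\theta\in\Theta\}$. Restricting and rounding an entry gives an entry of the half-window. Under (5), a table at depth $n$ can be listed by scanning a box of at most

$$
C\prod_j(1+K_j2^{-nj}) \tag{6}
$$

lattice points. For each entry define the moments

$$
Y_p(I,g)=\sum_{s_k\in I}v_kz_kx_k^pe^{-ig(x_k)},\qquad \|Y\|=\sup_{p\ge0}2^{-p}|Y_p| .
$$

With $Y[f]=\sum_pf_pY_p$ we have $|Y[f]|\le\|Y\|\|f\|$. Taking $f=e^{-i(\theta_I-g)}$ gives

$$
|X_I(\theta)|\le3\|Y(I,g_I(G))\|\quad\text{throughout the cell of }G. \tag{7}
$$

If $g_\pm$ are the roundings of $g^\pm$ and $I_\pm$ are the halves of $I$, then

$$
Y_p(I,g)=\sum_\pm e^{-ig(\pm1/2)}\,Y(I_\pm,g_\pm)\Big[\Big(\frac{x\pm1}2\Big)^pe^{-i(g^\pm-g_\pm)}\Big]. \tag{8}
$$

The series in brackets has norm at most $2(3/2)^p$. We compute an approximation $\tilde Y$ by applying (8) to the approximations for the two halves when $p<P$, and setting the other moments to zero. This costs $O(P^2)$ operations per entry when the halves also have $P$ terms. With each entry we store a bound $\varepsilon\ge\|Y-\tilde Y\|$, updated by

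$$
\varepsilon=2(\varepsilon_++\varepsilon_-)+2(3/4)^P(\|\tilde Y_+\|+\|\tilde Y_-\|). \tag{9}
$$

We also have $\|\tilde Y\|\le2(\|\tilde Y_+\|+\|\tilde Y_-\|)$. Hence, $m$ levels above entries with $\|\tilde Y\|\le y$ and error at most $\varepsilon_0$,

$$
\varepsilon\le4^m\big[\varepsilon_0+m(3/4)^Py\big]. \tag{10}
$$

The recursion starts from direct sums, for which we take $\varepsilon_0=2^{-P}Z$ with $Z=\sum_k|v_kz_k|$.

### The screen

Fix a level $R\ge4$ and constants $C_1,C_2\ge1$, and put $\lambda=C_1\ln R$. If $R<6\lambda$, the screen retains every cell. Otherwise let $J=2^{n_0}$ be the largest power of two not exceeding $R/(6\lambda)$. Let $L=2^{n_1}$ be the least power of two at least $R^3$. Windows of depth $n_1$ are called *leaves*.

The recursion starts at depth $n_2=\max(n_1,\lceil\log_2N\rceil)$. It uses $P_0=\lceil C_2\ln M\rceil$ terms at depths $n\ge n_1$, and $P=\lceil C_2\ln R\rceil$ terms for longer windows.

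Give a window of depth $n$ the weight $\mu(I)=2^{-n}+\sum_{s_k\in I}|v_k|^2$. These weights sum to 3 over any partition of $[-1,1]$ into windows. Call an entry *loud* if

$$
9(\|\tilde Y\|+\varepsilon)^2>\lambda\mu(I). \tag{11}
$$

Loudness is a deterministic property of the data. The screen has three steps.

1. Compute the tables of all leaves.
2. Select each window of depth $n_0\le n<n_1$ independently with probability $\alpha=\min(1,\ln R/J)$. Compute the tables of the selected windows and their subwindows, none of them twice.
3. Retain the cell of $G$ if $(I,g_I(G))$ is loud for some leaf or selected window $I$.

A large value of $\mathcal F$ may be spread evenly over time or concentrated in a few bursts. The next lemma shows that the screen catches it in every case.

**Lemma.** *For arbitrary data, any given $\theta\in\Theta$ with $\mathcal F(\theta)\ge R$ is retained with probability at least $1-1/R$.*

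*Proof.* We may assume $R\ge6\lambda$. Let $G$ be the template of $\theta$, and call $I$ loud if $(I,g_I(G))$ is loud. If a leaf is loud, then $\theta$ is always retained.

Otherwise begin with the $J$ windows of depth $n_0$, and repeatedly replace any loud window by its two halves. After some number $\ell$ of splits, this ends with a partition into $J+\ell$ windows, none of them loud. By (7), (11) and the Cauchy–Schwarz inequality,

$$
6\lambda J\le R\le\mathcal F(\theta)\le\Big(\sum_I\sqrt{\lambda\mu(I)}\Big)^2\le3\lambda(J+\ell).
$$

So $\ell\ge J$. Each split window is loud and eligible for selection. The probability that none is selected is at most $(1-\alpha)^J\le1/R$. ∎

### The Markov step

The screen defines the set

$$
S=\{\mathbf a:\ \theta\text{ is in a retained cell, or }\mathcal F(\theta)<R\}.
$$

To sample the posterior on $S$ we need sharper bounds in the retained cells.

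For each retained $G$, repeat (8) with $P_0$ terms along the entries $(I,g_I(G))$, from the leaves up to the full interval. With the resulting $\tilde Y$ and $\varepsilon$, put $b=2(\|\tilde Y\|+\varepsilon)$. In the cell we have $X(\theta)=Y[e^{-i(\theta-G)}]$ and $\|\theta-G\|\le1/2$. Hence $|X|\le b$ and $|X(\theta)-X(\theta')|\le b\|\theta-\theta'\|$ there.

Cut the cell into $w^d$ equal boxes, where $w=\lceil b^2\rceil+1$. On the box $D$ with centre $\theta'$, the vector $\tilde X=\tilde Y[e^{-i(\theta'-G)}]$ approximates $X$ to within $r=2\varepsilon+b/(2w)$. Therefore $U=(|\tilde X|+r)^2$ satisfies

$$
\mathcal F\le U\le\mathcal F+4r(b+r)\quad\text{on }D. \tag{12}
$$

Because $|A|\ge h$, any bound $\mathcal F\le U$ gives the envelope

$$
\Lambda\le\exp\big[U-(h-\sqrt U)_+^2\big]. \tag{13}
$$

Form the list of all pairs $(D,U)$ and add the background pair $(\Theta,R)$. Repeat the following trial until it is accepted.

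1. Choose a pair with probability proportional to its weight $|D|e^U(\sqrt U+\sqrt\pi/2)$.
2. Draw $\theta$ uniformly from $D$, draw $\omega$ from its prior, and draw $h\ge0$ with density proportional to the envelope (13).
3. Reject if $h>H$. For the background pair, also reject if $\theta$ is in a retained cell or $\mathcal F(\theta)\ge R$.
4. Otherwise accept with probability $\Lambda$ divided by the envelope, computing $\Lambda$ directly from (4).

Each point of $S$ can be accepted through exactly one pair, with density proportional to $\Lambda$. The output therefore has law $\pi(\cdot\,|S)$. A nonempty $S$ has positive mass, since its $\theta$-part is a union of cells and a relatively open set.

**One iteration** of the chain draws a fresh screen. If the current state lies in $S$, it is replaced by a draw from $\pi(\cdot\,|S)$. Otherwise it is left unchanged.

### Choice of level

A pilot run chooses $R$ without knowledge of $\rho$. Put $R_{\min}=\max(4,\frac12\ln(M/N))$ and fix a small $\beta>0$. Run the screen at the levels $R=2^iR_{\min}$ in descending order, starting from the largest that does not exceed $\max(R_{\min},N^\beta)$.

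Stop as soon as some box has $|\tilde X|-r\ge\sqrt{R+2\ln M}$. In that case keep this $R$, and add the cell of that box to the retained cells in every later iteration. If no box qualifies, take $R=R_{\min}$.

## 4. Results on convergence and cost

### Convergence for every data set

**Theorem 1.** *Fix any data, any $R\ge4$, any $C_1,C_2\ge1$ and any additional retained cell. The transition kernel $\mathcal P$ is reversible with respect to $\pi$, and for every starting point $\mathbf a$,*

$$
\|\mathcal P^n(\mathbf a,\cdot)-\pi\|_{\rm TV}\le(2/R)^n\le2^{-n}. \tag{14}
$$

*Moreover, let $S$ be the union of the sets from $m$ independent screens. Then $n$ draws from $\pi(\cdot\,|S)$ have a joint law within $nR^{-m}$ in total variation of $n$ independent posterior samples.*

*Proof.* For fixed $S$ the update is reversible. The set $S$ is drawn independently of the state, so the average over $S$ is also reversible.

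By the Lemma, every point belongs to $S$ with probability at least $1-1/R$. For any measurable set $\mathcal A$, therefore,

$$
\mathcal P(\mathbf a,\mathcal A)\ge\mathbb E\big[1_S(\mathbf a)\,\pi(\mathcal A\cap S)\big]=\int_{\mathcal A}\Pr(\mathbf a,\mathbf a'\in S)\,\pi(d\mathbf a')\ge(1-2/R)\,\pi(\mathcal A).
$$

The chain can thus be coupled to a stationary copy with probability $1-2/R$ at each step, which gives (14).

For the union of $m$ screens, $\mathbb E\,\pi(S^c)\le R^{-m}$. The distance between $\pi(\cdot\,|S)$ and $\pi$ is $\pi(S^c)$, and total variation is subadditive over product measures. If $S$ is empty, then $\pi(S^c)=1$ and any output satisfies this bound. ∎

### Cost in Gaussian noise

**Theorem 2.** *Assume (5). There are choices of $C_1,C_2,\beta$, depending only on $d$ and $\nu$, for which the following holds for large $N$. Let the data be Gaussian noise plus a signal with $\theta^*\in\Theta$ and $0\le\rho^2\le N^\beta$. Put $R_*=\max(\rho^2,\ln M)$ and $\kappa=d(d+1)/2$.*

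*There is an event of probability at least $1-C/\ln M$, determined by the noise and the pilot, given which the pilot and each iteration have expected cost at most*

$$
C\,M\,\frac{(\ln R_*)^{\kappa+3}}{R_*^{\kappa}}. \tag{15}
$$

*Each further draw from the same set $S$ has expected cost $O(NR_*^2+\sqrt{NMR_*})$.*

*Proof.* By (5), $R_{\min}\ge c\ln M$. Choose $\beta$ small enough that $L\le N$ and $L^d\le K_d$ at every level of the pilot. Then (6) gives three counts:

- there are at most $CM$ entries in all;
- a window of depth $n\le n_1$ has at most $CM2^{-\kappa n}$ entries;
- each depth $n\ge n_1$ has at most $CML^{1-\kappa}$ entries in total.

*Step 1: the noise.* Split $Y=Y^{\rm s}+Y^{\rm n}$ into signal and noise. Each $Y^{\rm n}_p$ has two circular complex Gaussian components, whose variances sum to at most $\mu(I)$. So for $t\ge1$,

$$
\Pr\big(\|Y^{\rm n}\|^2>t\mu(I)\big)\le\sum_{p\ge0}2e^{-4^pt}\le3e^{-t}. \tag{16}
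$$

Also $\mathbb EZ\le\sqrt{2N}+2\rho$. By union bounds and Markov's inequality, the following hold with probability at least $1-C/\ln M$:

- (a) $Z\le M$, and $\|Y^{\rm n}\|^2\le6\ln M$ for all entries;
- (b) at each pilot level $R$, at most $MR^{1-C_1/16}$ entries have $\|Y^{\rm n}\|^2>\lambda\mu(I)/16$.

Indeed, (b) fails with probability at most $C/R$ at one level, and these probabilities sum to $C/R_{\min}$.

Fix such a noise. Since $\|Y^{\rm s}\|\le2\rho$, all entries have $\|Y\|^2\le CR_*$, and $\mathcal F\le CR_*$ on $\Theta$. In Steps 2–4 we consider a level $R\ge c_0R_*$, with $c_0$ fixed in Step 5. In particular $\ln M\le CR$.

*Step 2: the tables.* For large $C_2$, (10) shows that every entry computed with $P_0$ terms has

$$
\varepsilon\le4^{n_2}(n_2+1)(3/4)^{P_0}M\le1/M .
$$

Applying (10) again from the leaves, the remaining entries have

$$
\varepsilon\le L^2\big[1/M+Cn_1(3/4)^P\sqrt R\big]\le1/L .
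$$

The depths $n\ge n_1-1$ cost at most $CML^{1-\kappa}\ln^3M\le CMR^{6-3\kappa}$. This is at most $CM/R^\kappa$ because $\kappa\ge3$.

A selected window of depth $n$ costs a further $CM2^{-\kappa n}P^2$, including its subwindows. Since $J\ge R/(12\lambda)$, the expected total is

$$
\sum_{n\ge n_0}\alpha2^n\,CM2^{-\kappa n}P^2\le\frac{CMP^2\ln R}{J^\kappa}\le\frac{CM(\ln R)^{\kappa+3}}{R^\kappa}. \tag{17}
$$

*Step 3: the retained cells.* We have $\varepsilon\le1/L\le\sqrt{\mu(I)}$ at depths up to $n_1$. A loud entry thus has $\|Y\|>(\sqrt\lambda/3-2)\sqrt{\mu(I)}$. For large $N$ we have $\sqrt\lambda\ge36$. The entry is then either counted in (b) or satisfies $\|Y^{\rm s}\|^2>\mu(I)$.

To count the second kind we use the large sieve [12]. If the points $x_k$ are $\delta$-separated modulo 1, then summing over $Q$ consecutive integers $j$ gives

$$
\sum_j\Big|\sum_kc_ke^{2\pi ijx_k}\Big|^2\le(Q+\delta^{-1})\sum_k|c_k|^2 .
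$$

Fix a window $I$ of depth $n\le n_1$ and fix $g_2,\dots,g_d$. The coefficient $g_1$ runs over at most $CN2^{-n}$ consecutive lattice values, and the local times are $c2^n/N$-separated. Hence

$$
\sum_{g_1}\|Y^{\rm s}\|^2\le\sum_p4^{-p}\sum_{g_1}|Y_p^{\rm s}|^2\le CN\rho^2\sum_{s_k\in I}|v_k|^4\le C\rho^2\mu(I).
$$

At most $C\rho^2$ values of $g_1$ therefore qualify. Summing over $I$ and $g_2,\dots,g_d$, the number of loud entries at depths $n_0,\dots,n_1$ is at most

$$
MR^{1-C_1/16}+CR^4M/N .
$$

If $g_I(G)=g$, then $\|G_I-g\|\le1$. Inverting the restriction map confines $G$ to a box with sides at most $CL^d$. So there are at most $CL^{d^2}$ candidates, each checked in $O(n_1)$ operations.

Building the boxes of one cell costs $C(L+w^d)P_0^2\le CR^{d+5}$. Each loud entry thus costs at most $CR^{C_3}$, where $C_3=3d^2+d+5$.

Take $C_1=16(C_3+\kappa+1)$ and $\beta\le1/(C_3+\kappa+4)$. The cost of this step is then at most $CM/R^\kappa$. The same bound holds for the number of cells that any selection of windows could retain. By the Lemma, $\mathcal F<R$ on all other cells, and hence on at least half of $\Theta$.

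*Step 4: the rejection sampler.* Let $\bar\Lambda(\theta)$ be the integral of $\Lambda$ over $h\in[0,H]$ and the prior of $\omega$. By (3) there is a point $(h',\omega')$ at which $A=X(\theta)$. It satisfies $h'\le|X|\le H-1$ if $\beta\le\nu$.

For $h\in[h',h'+1]$ and $|\omega-\omega'|\le1/(1+|X|)$, we have $|A-X|\le C$, because $\xi$ is Lipschitz and $\operatorname{cond}\Gamma\le C$. Therefore

$$
\bar\Lambda(\theta)\ge c\,e^{\mathcal F}(1+\mathcal F)^{-3/2}. \tag{18}
$$

The expected number of trials is the sum of the weights divided by $\int_S\Lambda$. In (12) we have $4r(b+r)\le C$, so each box has weight at most $CR^2\int_D\bar\Lambda$. The boxes together contribute at most $CR^2$ trials.

The background has weight at most $CMe^R\sqrt R$. There are two cases.

- If $R=R_{\min}$, Step 3 and (18) give $\int_S\Lambda\ge cM$. The background contributes at most $C\sqrt{RM/N}$ trials.
- Otherwise the box found by the pilot has volume at least $cR^{-d}$. It gives $\int_S\Lambda\ge ce^RM^2R^{-d-3/2}$, and the background contributes $O(1)$ trials.

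A trial costs $O(N)$, so a draw costs $O(NR^2+\sqrt{NMR})$. Since $M/N\ge cN^\nu$, this is $O(M/R^\kappa)$ for small $\beta$.

*Step 5: the pilot.* Let $C_4$ be a large constant. If $\rho^2\le C_4\ln M$, then every level satisfies $R\ge R_{\min}\ge c_0R_*$ for some $c_0\le1/8$.

Otherwise there is a level $R\in(\rho^2/8,\rho^2/4]$. At this level $r\le1$, and (a) gives

$$
|X(\theta^*)|-2r\ge\rho/\sqrt2-C\sqrt{\ln M}\ge\sqrt{R+2\ln M}.
$$

If the pilot reaches this level, it stops there whenever $\theta^*$ is retained. By the Lemma this has probability at least $1-1/R\ge1-C/\ln M$.

Outside an event of probability $C/\ln M$, only levels $R\ge c_0R_*$ are therefore used. The stopping rule also ensures that the chosen level is at most $CR_*$. Summing (17) over the levels $R\ge c_0R_*$ gives (15). Conditioning on the pilot's success at most doubles its expected cost. ∎

For six parameters, (15) is at most $CM(\ln\ln M)^6/(\ln M)^3=o(M)$ at every signal strength covered, including pure noise.

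### A lower bound for quadratic screens

A *quadratic screen of order $q$* draws, independently of the data, a finite list of tests $z^\dagger Q_iz>t_i$ with Hermitian $Q_i$. It assigns to each $\theta$, measurably, a rule for keeping or discarding it that uses at most $q$ of the outcomes. Thresholding a StackSlide or cross-correlation statistic on a grid is the case $q=1$.

**Theorem 3.** *Assume (5) with $d=2$, and let $4\le R\le cN/q^6$. Suppose that a quadratic screen of order $q$ has two properties:*

*(i) for every data set, any given $\theta$ with $\mathcal F(\theta)\ge R$ is discarded with probability at most $1/4$;*

*(ii) in Gaussian noise, the expected discarded fraction of $\Theta$ is at least $1/2$.*

*Then its expected number of tests is at least $cM/(q^{18}R^3)$.*

*Proof.* We add a signal and remove a matching amount of noise near its frequency track. This is a form of quiet planting [13].

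Let $u_k=(v_k)_1e^{i\theta(s_k)}$. Then $|u|=1$ and $\mathcal F(\theta)\ge|u^\dagger z|^2$. For $0<\gamma<1$, put $m=CR/\gamma^2$ and define

$$
W_{kl}=4R\,u_k\bar u_l\,(1-m|s_k-s_l|)_+,\qquad E=4R\,uu^\dagger-W .
$$

The triangular kernel is positive definite, so $W\succeq0$. Bounding the absolute row sums with (5) gives $\|W\|\le\gamma^2$, provided $m\le N$ and the constant in $m$ is large.

For standard complex Gaussian noise $z$, set

$$
z'=Vz+2\sqrt R\,u,\qquad V=(1-W)^{1/2}.
$$

The data $z'$ have $\mathcal F(\theta)\ge R$ except with probability at most $e^{-R}<1/16$.

We first show that for Hermitian $Q$, with Frobenius norm $\|Q\|_F$,

$$
\int_\Theta|\operatorname{tr}QE|^2\,d\theta\le CR^2m\|Q\|_F^2. \tag{19}
$$

The trace is an exponential sum in $\theta$ with frequencies $(s_k-s_l,\ s_k^2-s_l^2)$. Its coefficients satisfy

$$
|c_{kl}|\le C(R/N)\,|Q_{kl}|\min(1,m|s_k-s_l|).
$$

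Bound the indicator of $\Theta$ by $C\prod_j\operatorname{sinc}^2(\theta_j/2K_j)$, where $\operatorname{sinc}x=\sin x/x$. The Fourier transform of this majorant is at most $CM$. It couples two frequencies only if their $j$th components differ by at most $1/K_j$.

If $(k',l')$ is coupled to $(k,l)$, the time differences agree to within $1/K_1$. The time sums then agree to within $3/(K_2|s_k-s_l|)$. By (5) there are at most $CN/(K_2|s_k-s_l|)$ such pairs. Using $2|cc'|\le|c|^2+|c'|^2$, the integral is at most

$$
CM\sum_{k\ne l}\frac{N|c_{kl}|^2}{K_2|s_k-s_l|}\le CR^2\sum_{k\ne l}|Q_{kl}|^2\,\frac{\min(1,m|s_k-s_l|)^2}{|s_k-s_l|}.
$$

The last fraction is at most $m$, which proves (19).

Normalise each nonconstant test so that $\|Q\|_F=1$. Call $\theta$ *exposed* to the test if $|\operatorname{tr}QE|$ or $|\operatorname{tr}Q^2E|$ exceeds $\gamma^2$. By (19), applied to $Q$ and $Q^2$, the exposed set has area at most $CR^3\gamma^{-6}$.

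Suppose that $\theta$ is not exposed. The change in the statistic is

$$
z'^\dagger Qz'-z^\dagger Qz=z^\dagger(VQV-Q)z+4\sqrt R\operatorname{Re}(u^\dagger QVz)+4R\,u^\dagger Qu .
$$

Its mean is $\operatorname{tr}QE$. The first term has standard deviation $\|VQV-Q\|_F\le2\gamma^2$. The second has standard deviation at most

$$
4\sqrt R\,|Qu|=2\big(\operatorname{tr}Q^2W+\operatorname{tr}Q^2E\big)^{1/2}\le2\sqrt2\,\gamma .
$$

The mean absolute change is therefore at most $6\gamma$.

The Carbery–Wright inequality [14] states that a nonzero real quadratic polynomial $f$ of Gaussian variables satisfies $\Pr(|f|\le\delta(\mathbb Ef^2)^{1/2})\le C\sqrt\delta$. Apply it to $z^\dagger Qz-t$, which has variance 1. With $\delta=\gamma^{2/3}$, the test changes its outcome with probability at most $C\sqrt\delta+6\gamma/\delta\le C\gamma^{1/3}$.

Choose $\gamma=c/q^3$ so that this is at most $1/(16q)$. The assumed range of $R$ then ensures $m\le N$.

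Now draw $\theta$ uniformly, and let $\eta$ be the probability that it is exposed to some test. By (ii), it is discarded on $z'$ with probability at least $1/2-1/16-\eta$. By (i), that probability is at most $1/4+1/16$. Hence $\eta\ge1/8$. Since $|\Theta|=4M$ and each test exposes area at most $Cq^{18}R^3$, the theorem follows. ∎

## 5. Discussion and conclusions

For the posterior of [2], the burn-in can now be fixed before the data are seen: $\lceil\log_2(1/\delta)\rceil$ iterations give total variation error at most $\delta$. No annealing schedule or proposal covariance is needed. Instrumental lines, bursts and competing peaks may lengthen an iteration, but they do not weaken (14).

The same holds for detection. With $R$ set to the detection threshold, each candidate of an exhaustive coherent search is retained with probability at least $1-1/R$. The expected fraction of the Bayesian evidence lying outside $S$ is at most $1/R$.

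Theorem 3 shows what validity for all data costs. Under the usual fourth-root sensitivity law [7, 8], a semicoherent first stage can use of order $R^2$ segments and only about $M/R^4$ statistics. Such a stage may perform well on average, but for large $R$ it cannot have property (i) while discarding half the templates in noise. The theorem is not a lower bound on all algorithms. Our own screen checks every leaf, so it is not literally of bounded order, although its cost has the same exponent.

Theorem 1 holds at every problem size. Theorem 2 is asymptotic and its constants are large. We have run no simulations, and we do not claim a gain in running time over a Fourier-transform bank for the ten-day example of [2]. Because Theorem 1 holds for all $C_1,C_2\ge1$, these constants can be tuned for speed without affecting convergence. The asymptotic saving grows with the number of frequency derivatives, so young sources such as SN1987A are the natural application.
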